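\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\large\bf #1}\nopagebreak\bigskip}
\newcommand{\pf}{\medskip{\bf Proof}. \ }
\newcommand{\fin}{\ {\bf q.e.d.}\bigskip}
\begin{document}

\title{Rationality of the moduli spaces\\
of prime Fano threefolds of genus 9 and 10}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
Prime Fano threefolds of genus $9$ and $10$ depend on $12$ and $10$ moduli.
We prove that both moduli spaces are rational, already over $\Q$.
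It follows that the moduli space of stable ruled surfaces of odd invariant
over curves of genus $3$ is rational. The proofs use two covariants of the
linear equations of the threefold in its Mukai model: the radical of a
symplectic form in genus $9$, and a commutator in the Lie algebra $\fg_2$
in genus $10$.}
\end{abstract}

\sect{\S 1. Introduction}

Smooth Fano threefolds whose Picard group is generated by $-K_X$ are called
{\it prime}. They fall into ten deformation families, one for each value
$2,\dots,10,12$ of the genus $g=\frac12(-K_X)^3+1$, see \cite{IP}.
We write $\cX_g$ for the moduli space of the family of genus $g$,
considered up to birational equivalence.

Mukai's classification \cite{M1}, \cite{M2}, \cite{BKM} shows that $\cX_g$
is unirational for $g\ge 7$. To our knowledge, rationality in this range has
been established only for $g=12$. In that case $\cX_{12}$ is birational to
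the moduli space ${\cal M}_3$ of curves of genus $3$ (\cite{M3}, \cite{Sch}),
which is rational by Katsylo's theorem \cite{K}. In genus $9$ and $10$ one has
$$
\cX_9 \sim Gr(3,14)/PSp_6, \qquad \cX_{10}\sim Gr(2,14)/G_2 .
$$
For quotients of this kind the general methods lead to stable rationality,
see \cite{Bo}. The closest recent result is due to R\'{\i}os Ortiz \cite{RO},
who treats Mukai's curve sections and shows, for example, that
${\cal M}_9\times\PP^{46}$ is rational. For the threefolds we prove that
no extra factor is needed:

\bigskip

{\bf A}. \ {\it The moduli space $\cX_9$ of prime Fano threefolds of degree
$16$ is rational over $\Q$}: see Theorem {\bf (4.4)}.

\bigskip

{\bf B}. \ {\it The moduli space $\cX_{10}$ of prime Fano threefolds of degree
$18$ is rational over $\Q$}: see Theorem {\bf (6.4)}.

\bigskip

Thus $\cX_g$ is rational over $\C$ for all three genera $g\ge 9$.
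Combined with results of Mukai \cite{M4} and Iliev \cite{I},
{\bf A} also gives the rationality of the moduli space of stable ruled
surfaces of odd invariant over curves of genus $3$, see {\bf (4.5)}.

\medskip

For {\bf A}, we start from the $3$-dimensional space of linear equations of
$X$ in the lagrangian grassmannian $LG(3,6)$. It lies in a symplectic
representation of $Sp_6$, so it has a distinguished line, the radical of the
symplectic form. Fixing this line reduces the group to $SL_3\rtimes\Z/2$.
What is left of the equations is a pencil of conics, a pencil of dual conics,
and a linear isomorphism $\varphi$ between them, see {\bf (3.3)}.
Replacing $\varphi$ by $\varphi\otimes\det\varphi$ divides out the center of
$SL_3$. After this, $\cX_9$ becomes a birationally trivial bundle of
grassmannians $Gr(2,4)$ over the moduli space of the pair of pencils,
see {\bf (3.5)} and {\bf (4.2)}. The base is a finite quotient of $PGL_3$,
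and an isogeny of tori shows that it is rational, see {\bf (4.3)}.

For {\bf B}, the equations of $X$ form a pencil $\langle x,y\rangle$ in
$\fg_2$. The commutator $[x,y]$ lies in a unique subalgebra
$\mathfrak{sl}_3$ generated by long roots. Once this subalgebra and the image
of the pencil in $\fg_2/\mathfrak{sl}_3$ are fixed, the condition
$[x,y]\in\mathfrak{sl}_3$ is a system of six affine-linear equations,
see {\bf (5.2)}--{\bf (5.3)}. A normal form for the image reduces the group
to an extension of $(\Z/2)^2$ by the maximal torus, and we compute the
quotient by this group directly, see {\bf (6.2)}--{\bf (6.4)}.

Slices and the no-name lemma are standard tools, see \cite{BK}, \cite{PV},
\cite{CTS}. Fibering a quotient by a covariant, and taking for this covariant
the kernel of a skew form of odd size, are also known devices,
see \cite{SB} and the survey \cite{Boe}.

\sect{\S 2. Mukai models and rational quotients}

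{\bf (2.1)}
Varieties, groups and maps are defined over $\Q$, and points are complex
points. We write $\sim$ for birational equivalence over $\Q$.
If a linear algebraic group $G$ acts on a geometrically irreducible variety
$Z$, then $Z/G$ is a model of the field $\Q(Z)^G$.
Its formation commutes with extension of the ground field, and a map defined
over $\Q$ is birational if it is so over $\C$.

By Rosenlicht's theorem, the rational invariants separate the orbits in a
dense $G$-stable open subset. Conversely, any invariants with this property
generate the field of invariants, see \S 2 of \cite{PV}.

\medskip

Let $V$ be the $14$-dimensional representation of $Sp_6$ on primitive
$3$-vectors, and let $\Sigma_9=LG(3,6)\subset\PP(V)$ be the closed orbit.
Let $\fg$ be the Lie algebra of the split group $G_2$, and let
$\Sigma_{10}\subset\PP(\fg)$ be the closed orbit. These varieties have
dimensions $6$ and $5$, and automorphism groups $PSp_6$ and $G_2$.

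\bigskip

{\bf (2.2) Theorem} (Mukai \cite{M1}, \cite{M2}; see Theorem 1.1 of \cite{BKM}).
{\sl Let $g=9$ or $10$. Every prime Fano threefold of genus $g$ is a
transverse linear section $\Sigma_g\cap\PP^{g+1}$, and the threefold
determines the subspace $\PP^{g+1}$ up to $Aut\,\Sigma_g$.}

\bigskip

Conversely, the general section is a prime Fano threefold, by the theorems
of Bertini and Lefschetz. We record $\PP^{g+1}$ by its space of equations.
Since $V$ and $\fg$ are self-dual, this gives the moduli spaces,
with their $\Q$-structures, as
$$
\cX_9=Gr(3,V)/PSp_6,\qquad \cX_{10}=Gr(2,\fg)/G_2 .
$$

\medskip

{\bf (2.3) Lemma} (slices).
{\sl Let $G$ act on $Z$, and let $S\subset Z$ be a geometrically irreducible
locally closed subvariety, stable under a closed subgroup $N\subset G$.
Suppose that $G\cdot S$ is dense in $Z$, and that $\gamma S\cap S=\emptyset$
for all $\gamma\in G-N$. Then $Z/G\sim S/N$.}

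\pf
Every non-empty $G$-stable open subset of $Z$ meets $S$. Hence restriction
gives an embedding $\Q(Z)^G\subset\Q(S)^N$. Let $Z_0$ be a dense $G$-stable
open subset in which the $G$-invariants separate the orbits.
By the second hypothesis they separate the $N$-orbits in $S\cap Z_0$,
so they generate the $N$-invariants.
\fin

By an {\it affine bundle} we mean a Zariski locally trivial bundle of affine
spaces with affine-linear transition maps. Group actions on such a bundle
are assumed to be affine-linear on the fibers.

\bigskip

{\bf (2.4) Lemma} (the no-name lemma).
{\sl Let $G$ act generically freely on $B$, and let $E\to B$ be an
equivariant vector bundle or affine bundle of rank $r$.
Then $E/G\sim B/G\times\Aff^r$. If $E$ is a vector bundle, then also
$Gr(d,E)/G\sim B/G\times Gr(d,r)$.}

\pf
Over a dense open subset, $B\to B/G$ is a torsor. An equivariant vector
bundle descends along it, and so has a basis of invariant rational sections,
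see \S 3 of \cite{CTS}. For an affine bundle, apply this to the vector bundle
of affine-linear functions, and take the constant $1$ as one member of the
basis.
\fin

The next lemma is a relative form of Fischer's theorem \cite{F}.
Here the action on the base need not be faithful.

\bigskip

{\bf (2.5) Lemma}.
{\sl Let $A=(\Z/2)^n$ act on $B$, and let $E\to B$ be an equivariant affine
bundle of rank $r$. Then $E/A\sim B/A\times\Aff^r$.}

\pf
Put $L=\Q(B)$. The group $A$ acts semilinearly on the $L$-space of
affine-linear functions on the generic fiber. The action is $\Q$-linear,
so this space is spanned by eigenvectors. Choose among them an $L$-basis
$1,y_1,\dots,y_r$, and let $\chi_i$ be the character of $y_i$.

Let $\Lambda\subset\Z^r$ be the set of those $\nu$ for which
$\prod\chi_i^{\nu_i}$ is the character of some eigenvector
$f_\nu\in L^*$. It is a subgroup containing $2\Z^r$, and
$$
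L[y_1^{\pm1},\dots,y_r^{\pm1}]^A
=\bigoplus_{\nu\in\Lambda}L^A\cdot y^\nu/f_\nu .
$$
A basis of $\Lambda$ exhibits this ring as a ring of Laurent polynomials in
$r$ variables over $L^A$. As $A$ is finite, its field of fractions is
$\Q(E)^A$.
\fin

\sect{\S 3. The radical of a net of hyperplane sections of $LG(3,6)$}

{\bf (3.1)}
Let $V_6$ have the basis $e_1,\dots,e_6$ and the symplectic form
$\alpha=\sum_{i=1}^3 e_i^*\wedge e_{i+3}^*$. Put
$U_1=\langle e_1,e_2,e_3\rangle$ and $U_2=\langle e_4,e_5,e_6\rangle$.
In \S\S 3--4 the group $G=PSp_6$ is regarded as the group of similitudes of
$\alpha$ modulo scalars.

We use the coordinates of \cite{I}, (2.1). An element of
$V\subset\wedge^3V_6$ is a quadruple $(u,\xi,\eta,z)$ of components in
$$
\wedge^3U_1,\qquad \wedge^2U_1\otimes U_2,\qquad
U_1\otimes\wedge^2U_2,\qquad \wedge^3U_2,
$$
where $u,z$ are scalars and $\xi,\eta$ are symmetric $3\times3$ matrices.
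Let $k\in SL_3$ act on $V_6$ as $diag(\tp k^{-1},k)$, and let $\sigma$ be
the involution $e_i\leftrightarrow e_{i+3}$, which multiplies $\alpha$ by
$-1$. Then
$$
k\,(u,\xi,\eta,z)=(u,\ k\,\xi\,\tp k,\ \tp k^{-1}\eta\,k^{-1},\ z),
\qquad
\sigma(u,\xi,\eta,z)=(z,\eta,\xi,u).
$$
These elements generate a group $H=SL_3\rtimes\langle\sigma\rangle$,
which acts linearly on $V$ and embeds in $G$.

The wedge product $\wedge^3V_6\times\wedge^3V_6\to\wedge^6V_6$ restricts to a
symplectic form $\omega$ on $V$, and similitudes preserve $\omega$ up to a
factor. Write
$$
V=\Pi\oplus M,\qquad M=M_1\oplus M_2,
$$
where $\Pi$, $M_1$, $M_2$ are the subspaces with coordinates $(u,z)$, $\xi$,
$\eta$. The group $SL_3$ acts trivially on $\Pi$ and has no invariant linear
form on $M$. Therefore $\Pi$ and $M$ are $\omega$-orthogonal, and $\omega$ is
non-degenerate on each of them. For $a=(1,0,0,1)=e_{123}+e_{456}$ we get
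$$
a^\perp=\langle a\rangle\oplus M .
$$

The following fact is classical, cf. \cite{I}, (2.3). We include a proof
because the exact stabilizer matters below.

\bigskip

{\bf (3.2) Lemma}.
{\sl The stabilizer in $G$ of $[a]\in\PP(V)$ is $H$, and the orbit of $[a]$
is open.}

\pf
The contraction of $a$ with a covector is a sum of two bivectors, one in
$\wedge^2U_1$ and one in $\wedge^2U_2$. It has rank $\le2$ exactly when the
covector vanishes on $U_1$ or on $U_2$. So an element of $G$ fixing $[a]$
preserves the pair $\{U_1,U_2\}$.

Up to $\sigma$ and scalars, such an element is $diag(\tp k^{-1},k)$ with
$k\in GL_3$. It fixes $[a]$ only if $\det k=\pm1$, and after multiplying by
the scalar $-1$ we can take $\det k=1$. Thus the stabilizer is $H$, and the
orbit has dimension $21-8=13$.
\fin

{\bf (3.3) Proposition}. \ {\sl $\cX_9\sim Gr(2,M)/H$.}

\pf
If $W\in Gr(3,V)$ and $\omega|_W\ne0$, then $\omega|_W$ has rank $2$.
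Its radical is a point $\kappa(W)\in\PP(V)$. The map $\kappa$ is
$G$-equivariant. Its fiber over $[a]$ consists of the non-isotropic $W$ with
$a\in W\subset a^\perp$, so it is
$$
S=\{\langle a\rangle\oplus P\ :\ P\in Gr(2,M),\ \omega|_P\ne0\},
$$
a dense open subset of $Gr(2,M)$. By {\bf (3.2)}, the set
$G\cdot S=\kappa^{-1}(G\cdot[a])$ is open and non-empty. An element of $G$
which sends a point of $S$ into $S$ fixes $[a]$, so it lies in $H$.
Now apply {\bf (2.3)}.
\fin

{\bf (3.4) The two pencils}. \ Let
$$
B=Gr(2,M_1)\times Gr(2,M_2),
$$
with tautological bundles $\cP_1$, $\cP_2$. The general plane $P\subset M$ is
the graph of an isomorphism $\varphi:P_1\to P_2$ between its projections
$P_i\subset M_i$. This identifies the bundle $Iso(\cP_1,\cP_2)$ over $B$ with
an $H$-stable open subset of $Gr(2,M)$. Both $M_1$ and $M_2$ are the space of
symmetric matrices, and $\sigma$ acts by
$$
(P_1,P_2,\varphi)\mapsto(P_2,P_1,\varphi^{-1}).
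$$

An element $\zeta$ of the center $\mu_3\subset SL_3$ multiplies $M_1$ by
$\zeta^2$ and $M_2$ by $\zeta^{-2}$. So it acts trivially on $B$, and it sends
$\varphi$ to $\zeta^{-1}\varphi$. Put
$$
\overline H=H/\mu_3=PGL_3\rtimes\langle\sigma\rangle,\qquad
\cP_i'=\cP_i\otimes\wedge^2\cP_i,\qquad
{\cal E}=\cP_1'\oplus\cP_2' .
$$
The group $H$ acts linearly on ${\cal E}$, with $\sigma$ exchanging the
summands. On $\cP_i'$ the element $\zeta$ acts by $\zeta^{\pm6}=1$.
Hence ${\cal E}$ is an $\overline H$-equivariant vector bundle of rank $4$.

\bigskip

{\bf (3.5) Proposition}. \ {\sl $\cX_9\sim Gr(2,{\cal E})/\overline H$.}

\pf
Consider the morphism over $B$
$$
Iso(\cP_1,\cP_2)\to Iso(\cP_1',\cP_2'),\qquad
\varphi\mapsto\varphi\otimes\wedge^2\varphi .
$$
It is compatible with compositions and with inverses, so it is
$H$-equivariant. In bases of $P_1$ and $P_2$ it is the map $GL_2\to GL_2$,
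$\varphi\mapsto(\det\varphi)\,\varphi$.

This map preserves the class of $\varphi$ in $PGL_2$, and it is homogeneous of
degree $3$. So it is surjective, and its fibers are the $\mu_3$-orbits.
Thus $Iso(\cP_1',\cP_2')$ is the quotient of $Iso(\cP_1,\cP_2)$ by $\mu_3$.
Taking graphs embeds it $\overline H$-equivariantly as an open subset of
$Gr(2,{\cal E})$. The claim now follows from {\bf (3.3)}.
\fin

\sect{\S 4. Pairs of pencils of conics, and the rationality of $\cX_9$}

{\bf (4.1)}
Let $P_0$ be the plane of diagonal matrices of trace zero. As a pencil of
conics, it consists of the conics through the four points $(\pm1:\pm1:1)$.
No three of these points are collinear, so the stabilizer of $P_0$ in $PGL_3$
has order $24$. It is therefore the group
$$
O=K\rtimes S_3
$$
of signed permutation matrices modulo $\pm1$, where $K\cong(\Z/2)^2$ is the
diagonal part. The orbit of $P_0$ has dimension $8$, so it is open in
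$Gr(2,6)$.

Let $D=(O\times O)\rtimes\Z/2$ act on $PGL_3$ through the transformations
$$
m\mapsto \tp{s_2}\,m\,s_1\quad(s_1,s_2\in O),
\qquad m\mapsto\tp m .
$$
This action is faithful. Indeed, suppose that $m\mapsto\tp{s_2}\,m\,s_1$ is the
identity or the transposition. Evaluating at $m=1$ shows that it is
conjugation by $s_1$. Transposition is not an automorphism of $PGL_3$, and the
center of $PGL_3$ is trivial. So the map is the identity, and $s_1=s_2=1$.

\bigskip

{\bf (4.2) Lemma}.
{\sl The group $\overline H$ acts generically freely on $B$, and
$B/\overline H\sim PGL_3/D$.}

\pf
By {\bf (4.1)}, the map
$(h_1,h_2)\mapsto(h_1P_0\,\tp{h_1},\ h_2P_0\,\tp{h_2})$ identifies
$PGL_3/O\times PGL_3/O$ with an open subset $B_0\subset B$. The action of
$\overline H$ lifts to $PGL_3\times PGL_3$ as
$$
k\,(h_1,h_2)=(kh_1,\ \tp k^{-1}h_2),\qquad \sigma(h_1,h_2)=(h_2,h_1).
$$
The fibers of the map $(h_1,h_2)\mapsto m=\tp{h_2}\,h_1$ are the orbits of
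$PGL_3\subset\overline H$. Right multiplication by $(s_1,s_2)$ changes $m$ to
$\tp{s_2}\,m\,s_1$, and $\sigma$ changes $m$ to $\tp m$. So we get a surjection
$B_0\to PGL_3/D$ whose fibers are the $\overline H$-orbits.

Suppose that $k\sigma^\epsilon$, with $\epsilon\in\{0,1\}$, fixes a general
point of $B_0$. Then $k\sigma^\epsilon(h_1,h_2)=(h_1s_1,h_2s_2)$ for some
$s_i\in O$. Since $D$ is finite and acts faithfully, the general $m$ has
trivial stabilizer in $D$. Hence $\epsilon=0$ and $s_1=s_2=1$, and then $k=1$.
\fin

{\bf (4.3) Proposition}. \ {\sl The quotient $PGL_3/D$ is rational over $\Q$.}

\pf
Let $\Theta\subset\PP(Mat_3)$ be the set of matrices with non-zero entries,
modulo scalars. It is an $8$-dimensional torus under entrywise multiplication.
The normal subgroup $K\times K\subset D$ acts on $\Theta$ by translations,
namely by the $16$ elements $(b_ic_j)$ with $b_i,c_j=\pm1$.

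Define a homomorphism $\theta:\Theta\to\Theta$ by
$$
\theta(m)_{ij}=\prod_{k\ne i,\ l\ne j}m_{kl}.
$$
We claim that its kernel consists of these $16$ elements. Let $\rho_i$ be the
product of the entries in row $i$, let $\rho'_j$ be the product in column $j$,
and let $\pi$ be the product of all nine entries. Then
$$
\theta(m)_{ij}=\frac{\pi\,m_{ij}}{\rho_i\,\rho'_j}.
$$
So if $\theta(m)_{ij}$ is independent of $i$ and $j$, then $m$ has the form
$(b_ic_j)$. For a matrix of this form
$$
\theta(m)_{ij}=\frac{(b_1b_2b_3\,c_1c_2c_3)^2}{b_i^2\,c_j^2},
$$
which is independent of $i$ and $j$ exactly when $b_1^2=b_2^2=b_3^2$ and
$c_1^2=c_2^2=c_3^2$. This proves the claim.

Thus $\theta$ is an isogeny, and it is the quotient map by $K\times K$.
It commutes with permutations of rows, permutations of columns, and
transposition. Therefore
$$
PGL_3/D\ \sim\ \PP(Mat_3)/D',\qquad D'=(S_3\times S_3)\rtimes\Z/2,
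$$
where $D'$ permutes the nine entries.

Replace $\PP(Mat_3)$ by the affine chart where the sum of all entries is $1$.
Let $J\subset\Aff^3$ be the plane where the sum of the coordinates is $1$.
Taking row sums and column sums makes the chart a $D'$-equivariant affine
bundle of rank $4$ over $J\times J$. The action of $D'$ on $J\times J$ is
faithful. By {\bf (2.4)},
$$
\PP(Mat_3)/D'\ \sim\ (J\times J)/D'\times\Aff^4 .
$$
The elementary symmetric functions give $J/S_3=\Aff^2$. So $(J\times J)/D'$
is the quotient of $\Aff^2\times\Aff^2$ by the exchange of the factors.
This is rational by {\bf (2.5)}, applied over a point.
\fin

{\bf (4.4) Theorem}. \ {\sl $\cX_9$ is birational to $\PP^{12}$ over $\Q$.}

\pf
By {\bf (4.2)}, Lemma {\bf (2.4)} applies to the $\overline H$-bundle
${\cal E}\to B$. With {\bf (3.5)} and {\bf (4.3)} it gives
$$
\cX_9\ \sim\ Gr(2,{\cal E})/\overline H\ \sim\ PGL_3/D\times Gr(2,4)
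\ \sim\ \PP^8\times\PP^4 .
$$
\fin

Let ${\cal S}$ be the moduli space of the ruled surfaces $\PP(F)$, where $F$
is a stable rank $2$ bundle of odd degree on a variable curve of genus $3$.
It is irreducible of dimension $12$, and its general member has invariant $3$.

\bigskip

{\bf (4.5) Corollary}. \ {\sl ${\cal S}$ is rational over $\C$.}

\pf
Mukai constructs a prime Fano threefold of genus $9$, as a non-abelian
Brill--Noether locus, from a ruled surface of invariant $3$ over a plane
quartic, see \S 9 of \cite{M4}. By \cite{I}, (5.7) and Theorem (6.5), the
general threefold $X$ arises in this way, and the ruled surface is the surface
of conics on $X$. So passing to the surface of conics defines a generically
injective rational map $\cX_9\dashrightarrow{\cal S}$. Both spaces have
dimension $12$, so the map is birational.
\fin

\sect{\S 5. The commutator of a pencil in $\fg_2$}

{\bf (5.1)}
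From now on $G=G_2$, and $T\subset G$ is a split maximal torus with Lie
algebra $\ft$. The short roots are
$\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$, where
$\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. The long roots are the
$\varepsilon_i-\varepsilon_j$, and they are the roots of a subgroup
$SL_3\supset T$. Under this subgroup
$$
\fg=\fs\oplus\fm,\qquad \fs=\mathfrak{sl}_3,\qquad \fm=U\oplus U^*,
$$
where $U$ is the standard representation, see Lecture 22 of \cite{FH}.

The normalizer $N_G(T)$ preserves the set of long roots. So
$$
N=SL_3\cdot N_G(T)
$$
is a group which preserves $\fs$ and $\fm$. It contains $SL_3$ with index $2$,
and the other component contains the lifts of the element $-1$ of the Weyl
group.

The quadratic form $q(b,\lambda)=\lambda(b)$ on $\fm=U\oplus U^*$ is
proportional to the restriction of the Killing form, so it is $N$-invariant.
If $q(v)\ne0$, the stabilizer of $v$ in $\fs$ is $\mathfrak{sl}_2$.
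Then $\fs\cdot v$ has dimension $5$, and therefore
$$
\fs\cdot v=v^\perp\qquad\mbox{for } q(v)\ne0 . \eqno(\ast)
$$

Let $R\subset Gr(2,\fm)$ be the open set of planes on which $q$ is not
identically zero. Let $Y\subset Gr(2,\fg)$ be the set of planes
$W=\langle x,y\rangle$ such that $[x,y]\in\fs$ and $W$ projects isomorphically
onto a plane $\overline W\in R$. It is locally closed and $N$-stable.

\bigskip

{\bf (5.2) Lemma}.
{\sl The projection $Y\to R$ is an $N$-equivariant affine bundle of rank $10$.}

\pf
The planes which project isomorphically onto $\overline W$ are the graphs of
the maps $f\in Hom(\overline W,\fs)$. Let $v_1,v_2$ be a basis of
$\overline W$. Since $[\fs,\fs]\subset\fs$ and $[\fs,\fm]\subset\fm$,
the graph of $f$ lies in $Y$ exactly when
$$
f(v_1)\cdot v_2-f(v_2)\cdot v_1+[v_1,v_2]_{\fm}=0, \eqno(\ast\ast)
$$
where the subscript denotes the component in $\fm$.

This is an affine-linear equation for $f$. The image of its linear part is
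$\fs\cdot v_1+\fs\cdot v_2$. Since $\overline W\in R$, we can choose the basis
with $q(v_1)\ne0$ and $q(v_2)\ne0$. By $(\ast)$ the image is then
$v_1^\perp+v_2^\perp=\fm$. So the linear part is a surjection of vector
bundles on $R$, and the solutions form an affine bundle of rank $16-6=10$.
\fin

{\bf (5.3) Proposition}. \ {\sl $\cX_{10}\sim Y/N$.}

\pf
Let $\fg^{rs}\subset\fg$ be the open set of regular semisimple elements, and
put $\fs^{rs}=\fs\cap\fg^{rs}$. Let
$$
Z_0=\{\langle x,y\rangle\in Gr(2,\fg):[x,y]\in\fg^{rs}\},\qquad
Z_1=\{\langle x,y\rangle\in Z_0:[x,y]\in\fs\}.
$$
The set $S=Y\cap Z_0$ is open in $Y$ and in $Z_1$. We check the hypotheses of
{\bf (2.3)} for $S$.

\medskip

{\bf 1}. {\it $S$ is non-empty.} \ Take a principal $\mathfrak{sl}_2$-triple
$(e_+,h,e_-)$, with $e_+$ a sum of root vectors of the two simple roots and
$h\in\ft$. Then $[e_+,e_-]=h$ is regular semisimple. The components of $e_+$
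and $e_-$ in $\fm$ are non-zero root vectors for the short simple root and for
its negative, so they span a plane in $R$. Thus
$\langle e_+,e_-\rangle\in S$. By {\bf (5.2)}, $S$ is geometrically
irreducible and dense in $Y$.

\medskip

{\bf 2}. {\it $G\cdot S$ is dense.} \ An element $w\in\fs^{rs}$ is semisimple
in $\fs$, so it is conjugate under $SL_3$ to a regular element of $\ft$.
Hence $[\fg,w]+\fs=\fg$, and the action map
$G\times\PP(\fs^{rs})\to\PP(\fg^{rs})$ is smooth. Its base change along the
commutator map $Z_0\to\PP(\fg^{rs})$ is the action map $G\times Z_1\to Z_0$.
This map is therefore open, and so $G\cdot S$ is open in $Gr(2,\fg)$.

\medskip

{\bf 3}. {\it If $\gamma S$ meets $S$, then $\gamma\in N$.} \ Passing to
commutators, we find $w\in\fs^{rs}$ with $\gamma w\in\fs^{rs}$.
After multiplying $\gamma$ on both sides by elements of $SL_3$, we can assume
that $w$ and $\gamma w$ lie in $\ft$. Both have centralizer $\ft$, so
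$\gamma\in N_G(T)$.
\fin

\sect{\S 6. Planes in $U\oplus U^*$, and the rationality of $\cX_{10}$}

{\bf (6.1)}
Let $e_1,e_2,e_3$ be the standard basis of $U$, with weights
$\varepsilon_1,\varepsilon_2,\varepsilon_3$. Let $e_i^*$ be the dual basis,
and let $E_{ij}\in\fs$, $i\ne j$, be the matrix units. Put
$$
\fm_1=\langle e_1,e_2^*\rangle,\qquad \fm_2=\langle e_2,e_1^*\rangle .
$$
Let $\Delta\subset R$ be the set of planes $\ell_1\oplus\ell_2$, where
$\ell_i\subset\fm_i$ is a line other than the two root spaces.
Such a plane has a unique basis
$$
v_1=e_1+p\,e_2^*,\qquad v_2=e_2+r\,e_1^* .
$$
Since $q(c_1v_1+c_2v_2)=(p+r)c_1c_2$, the set $\Delta$ is the open subset
$pr(p+r)\ne0$ of the $(p,r)$-plane. The lines $\ell_1$ and $\ell_2$ are the
only isotropic lines in $\ell_1\oplus\ell_2$.

Let $s$ be the reflection which exchanges $\varepsilon_1$ and
$\varepsilon_2$. Let $\Gamma\subset N_G(T)$ be the preimage of the subgroup
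$$
A=\{1,\ s,\ -1,\ -s\}\cong(\Z/2)^2
$$
of the Weyl group. The elements $s$ and $-1$ exchange $\fm_1$ with $\fm_2$,
and they exchange the root spaces $\langle E_{12}\rangle$ and
$\langle E_{21}\rangle$. In particular $\Gamma$ preserves $\Delta$.
We denote by $Y_\Delta$ the restriction of the bundle $Y$ to $\Delta$.

\bigskip

{\bf (6.2) Lemma}. \ {\sl $Y/N\sim Y_\Delta/\Gamma$.}

\pf
By {\bf (5.2)}, it is enough to check the hypotheses of {\bf (2.3)} for
$\Delta\subset R$.

A general plane in $\fm$ has two isotropic lines, spanned by vectors
$(b_1,\lambda_1)$ and $(b_2,\lambda_2)$, and
$$
\lambda_1(b_1)=\lambda_2(b_2)=0,\qquad \lambda_1(b_2)\,\lambda_2(b_1)\ne0 .
$$
Indeed these conditions on the plane are open, and they hold on $\Delta$.
The matrix $(\lambda_i(b_j))$ is invertible. So a suitable vector
$b_3\in\ker\lambda_1\cap\ker\lambda_2$ completes $b_1,b_2$ to a basis of $U$
of determinant $1$. The element of $SL_3$ which sends $b_i$ to $e_i$ moves the
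plane into $\Delta$. Hence $N\cdot\Delta$ is dense in $R$.

Now let $n\in N$ send one plane of $\Delta$ to another. We have to show that
$n\in\Gamma$. Multiplying by a lift of $-1$, we can assume that $n\in SL_3$.
The element $n$ respects isotropic lines. Multiplying by a lift of $s$, which
lies in $SL_3$, we can assume that it also respects their numbering.
Since $n$ preserves $U$ and $U^*$, it then preserves the lines spanned by
$e_1$, $e_2$, $e_1^*$ and $e_2^*$. So it also preserves
$\langle e_3\rangle=\ker e_1^*\cap\ker e_2^*$, and $n\in T$.
\fin

Consider the vector bundle of rank $2$ on $\Delta$
$$
\cL=Hom(\ell_1,\langle E_{12}\rangle)\oplus Hom(\ell_2,\langle E_{21}\rangle).
$$
By {\bf (6.1)} it is $\Gamma$-equivariant. Projection onto the two root spaces
defines a $\Gamma$-equivariant map $Y_\Delta\to\cL$. In coordinates it sends
$f$ to $(z_1,z_2)$, where $z_1$ is the coefficient of $E_{12}$ in $f(v_1)$,
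and $z_2$ is the coefficient of $E_{21}$ in $f(v_2)$.

\bigskip

{\bf (6.3) Lemma}.
{\sl The map $Y_\Delta\to\cL$ is an affine bundle of rank $8$.}

\pf
We have to see that the linear part of $(\ast\ast)$ remains surjective on the
subspace $z_1=z_2=0$. The coordinates $z_1$ and $z_2$ contribute multiples of
$$
E_{12}\cdot v_2=e_1-r\,e_2^*\in\fm_1,\qquad
E_{21}\cdot v_1=e_2-p\,e_1^*\in\fm_2 .
$$
Since $p,r\ne0$, we have $\ft\cdot v_1=\fm_1$ and $\ft\cdot v_2=\fm_2$.
So the diagonal parts of $f(v_2)$ and $f(v_1)$ already give these
contributions, and the image does not change when we set $z_1=z_2=0$.
\fin

{\bf (6.4) Theorem}. \ {\sl $\cX_{10}$ is birational to $\PP^{10}$ over $\Q$.}

\pf
By {\bf (5.3)} and {\bf (6.2)}, $\cX_{10}\sim Y_\Delta/\Gamma$.
We divide first by $T$ and then by $A=\Gamma/T$.

Let $t=diag(t_1,t_2,t_3)\in T$, with $t_1t_2t_3=1$. Then
$$
t\cdot v_1=t_1(e_1+t_3p\,e_2^*),\qquad t\cdot v_2=t_2(e_2+t_3r\,e_1^*),
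\qquad t\cdot E_{ij}=(t_i/t_j)E_{ij}.
$$
So $t$ acts on $\cL$ by
$$
(p,r,z_1,z_2)\mapsto(t_3p,\ t_3r,\ t_2^{-1}z_1,\ t_1^{-1}z_2).
$$
On the $\Gamma$-stable open set $z_1z_2\ne0$ this action is free, and
$z_1=z_2=1$ is a cross-section. Therefore $\cL/T$ has the coordinates
$$
w_1=z_1z_2/p,\qquad w_2=z_1z_2/r .
$$
By {\bf (6.3)}, over this open set $Y_\Delta/T\to\cL/T$ is an
$A$-equivariant affine bundle of rank $8$. Lemma {\bf (2.5)} gives
$$
Y_\Delta/\Gamma\ \sim\ (\cL/T)/A\times\Aff^8 .
$$

It remains to find the action of $A$ on $w_1$ and $w_2$. Choose lifts of $s$
and $-1$ in $N_G(T)(\Q)$. They permute our root vectors up to non-zero rational
factors, and the formulas below hold up to such constant factors in each
coordinate.

The lift of $s$ exchanges the indices $1$ and $2$. It acts by
$$
(p,r,z_1,z_2)\mapsto(r,p,z_2,z_1),\qquad (w_1,w_2)\mapsto(w_2,w_1).
$$
The lift of $-1$ exchanges $e_i$ with $e_i^*$, and $E_{12}$ with $E_{21}$.
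It sends $v_1$ to $p\,(e_2+p^{-1}e_1^*)$ and $v_2$ to
$r\,(e_1+r^{-1}e_2^*)$. So it acts by
$$
(p,r,z_1,z_2)\mapsto(1/r,\ 1/p,\ z_2/r,\ z_1/p),\qquad
(w_1,w_2)\mapsto(w_1,w_2).
$$
Whatever the constant factors are, $A$ acts $\Q$-linearly on the plane with
coordinates $w_1,w_2$. By {\bf (2.5)}, applied over a point,
$(\cL/T)/A\sim\Aff^2$. Hence $\cX_{10}\sim\Aff^2\times\Aff^8$.
\fin

{\bf (6.5) Remark}. \ Eight of the families of Fano threefolds of Picard
number one consist of rational varieties, see \cite{IP}. Three of them are
rigid: $\PP^3$, the quadric, and the del Pezzo threefold of degree $5$.
Intersections of two quadrics have the moduli of curves of genus $2$.
The other four are the prime families of genus $7$, $9$, $10$ and $12$.
By {\bf A}, {\bf B} and \cite{K}, seven of the eight moduli spaces are
rational over $\C$. The remaining one, $\cX_7$, is birational to
${\cal M}_7$, see \cite{M4}. We do not decide its rationality, nor that of
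$\cX_8$.

\end{document}
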